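\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Sparse constant-weight codes]{A Gray Map Construction for Sparse\\ Constant-Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 94B25, 94B65; Secondary 05B40}

\begin{abstract}
For fixed $t$, the Graham--Sloane construction gives binary codes of length $n$, constant weight $w$ and distance $2t+2$ with about $\binom nw/n^t$ words. This bound is improved by the factor $2^t/(t+1)$, for every $t\ge2$, all large $n$ and all $w=o(\sqrt n)$. The new codes are Gray images of the ternary vectors in a coset of a lattice. They can be decoded by solving $t$ linear equations, and when $n$ is twice a prime power and $w\to\infty$, every coset of the right parity will do. The same factor is gained over cosets of BCH codes for runlength-limited words of any weight.
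\end{abstract}

\maketitle

\section{Introduction}

One of the basic quantities of coding theory is $A(n,2t+2,w)$, the largest number of binary words of length $n$ and weight $w$ at mutual distance at least $2t+2$. It is also the largest number of $w$-subsets of an $n$-set that cover no $(w-t)$-subset twice. We write
$$
A(n,2t+2,w)=\rho_t(n,w)\binom nw\Big/n^t .
$$
Graham and Sloane \cite{GS80} proved that $A(n,2t+2,w)\ge\binom nw/q^t$ for every prime power $q\ge n$, and the Johnson bound \cite{Jo62} gives $A(n,2t+2,w)\le\binom nw/\binom{n-w+t}{t}$. So for fixed $t$ and $w=o(n)$,
\begin{equation}\label{eq1}
1-o(1)\le\rho_t(n,w)\le t!+o(1).
\end{equation}
For fixed $w>t$, R\"odl's theorem \cite{Ro85} says that the upper bound is the truth. His proof finds a matching in a hypergraph with edges of size $\binom wt$, and arguments of this kind tolerate only very slow growth of $w$. (See \cite{Ku95} for packings with growing block size.) The question is then whether the constant $1$ in \eqref{eq1} can be improved when $w$ is a power of $n$.

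For $t=2$ and $3$ this can be done at special lengths. If $n=4^k\ge64$, averaging over the translates of the Preparata and Goethals codes \cite{Pr68,Go74} gives $\rho_2\ge2$ and $\rho_3\ge4$, and part of the gain survives shortening. No such families are known for $t\ge4$, and BCH codes give only the constant $1$. Codes from algebraic curves and from Reed--Solomon codes improve on \cite{GS80} in ranges where the distance grows with the length \cite{XL05,XC15}. For fixed $t\ge4$ and $w$ a power of $n$, we have found no constant larger than $1$ in the literature.

We will show that
\begin{equation}\label{eq2}
\rho_t(n,w)\ge\frac{2^t}{t+1}-o(1)\qquad\text{whenever } w=o(\sqrt n).
\end{equation}
Thus in this range the Graham--Sloane bound is not asymptotically sharp for any $t\ge2$, and it falls short by a factor exponential in $t$. There is no arithmetic condition on $n$, and the range of $w$ does not shrink as $t$ increases. We do not reach the upper bound $t!$, and for fixed $t$ the method gives nothing once $w/\sqrt n\to\infty$.

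The construction of \cite{GS80} uses one field element for each coordinate. Here one field element serves two coordinates, with opposite signs, so that a field of half the size is enough. This saves a factor $2$ in each of the $t$ checks. It costs a factor $t+1$ to keep track of the signs, and we must discard the words that contain both coordinates of some pair. Below the birthday bound almost no word does.

Two known ingredients are used. One is the Gray map, in the role it has in \cite{CHKSS93}, where it turns linear codes in the Lee metric into nonlinear binary codes. The other is a lattice that is good for the $\ell_1$ metric (Theorem~\ref{th1}). This is a variant of the Lee-metric codes of Roth and Siegel \cite{RS94} and of the lattices that Kova\v cevi\'c \cite{Ko22} obtained from Bose--Chowla sets \cite{BC62}, written with the symmetric functions used in \cite{GS80}. Our contribution is to combine them. The lattice does not reduce to a code over $\ZZ_4$, but for sparse words three of the four Gray symbols suffice, and on these three the Gray map is an isometry from $\ZZ$ itself.

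Coding terminology follows \cite{MS77}.

\section{Codes over the integers}

Let $t\ge1$, let $q$ be a prime power, and let $X$ be a subset of $\FF_q$ of size $m$. For $a\in\ZZ^X$ put $\|a\|=\sum_x|a_x|$, and write $a=a^+-a^-$, where $a^+$ and $a^-$ are nonnegative and have disjoint supports.

The polynomials in $\FF_q[T]$ with constant term $1$, taken modulo $T^{t+1}$, form a multiplicative group $G$ of order $q^t$. We set
$$
F(a)=\prod_{x\in X}(1+xT)^{a_x}\in\FF_q(T)
$$
and define the \emph{syndrome} homomorphism $\sigma:\ZZ^X\to\ZZ_{2t+2}\times G$ by
$$
\sigma(a)=\Bigl(\,\sum_x a_x \bmod (2t+2),\ \ F(a)\bmod T^{t+1}\Bigr).
$$
Its kernel is a lattice $\Lambda$.

\begin{theo}[cf.\ \cite{RS94,Ko22}]\label{th1}
Every nonzero $e\in\Lambda$ has $\|e\|\ge2t+2$.
\end{theo}

\begin{proof}
Let $e\in\Lambda$ with $\|e\|\le2t+1$. The integer $\sum_xe_x$ is divisible by $2t+2$ and has absolute value at most $2t+1$, so it is zero. Hence $\|e^+\|=\|e^-\|\le t$. The polynomials $F(e^+)$ and $F(e^-)$ have degree at most $t$ and are congruent modulo $T^{t+1}$, so they are equal. Comparing the multiplicities of the root $-1/x$ gives $e_x=0$ for all $x\ne0$. If $0\in X$, then $e_0=0$ follows from $\sum_xe_x=0$.
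\end{proof}

Call $a$ \emph{ternary} if all its entries are $0$, $1$ or $-1$. The binary word $\phi(a)$ of length $2m$ is obtained by replacing each entry with two adjacent bits:
$$
\begin{array}{c|ccc}
a_x & -1 & 0 & 1\\ \hline
\phi(a_x) & 10 & 00 & 01
\end{array}
$$
We call a binary word of length $2m$ \emph{admissible} if it has the form $\phi(a)$, that is, if none of its $m$ pairs is $11$. The table shows that
\begin{equation}\label{eq3}
\operatorname{wt}\phi(a)=\|a\|,\qquad
\operatorname{dist}(\phi(a),\phi(b))=\|a-b\|
\end{equation}
for ternary $a$ and $b$. For $(j,g)\in\ZZ_{2t+2}\times G$ let
$$
C(j,g)=\{\phi(a): a\text{ ternary},\ \sigma(a)=(j,g)\},
$$
and let $C_w(j,g)$ be the set of its words of weight $w$.

\begin{theo}\label{th2}
\textup{(a)} The $(2t+2)q^t$ codes $C(j,g)$ partition the admissible words, and each has minimal distance at least $2t+2$.

\textup{(b)} There are $2^w\binom mw$ admissible words of weight $w$. They are partitioned by the $(t+1)q^t$ codes $C_w(j,g)$ with $j\equiv w\pmod 2$.
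\end{theo}

\begin{proof}
Distinct ternary vectors with the same syndrome differ by a nonzero vector of $\Lambda$, so (a) follows from Theorem~\ref{th1} and \eqref{eq3}. A ternary vector with $\|a\|=w$ is specified by its support and $w$ signs, and it satisfies $\sum_xa_x\equiv w\pmod2$. This gives (b).
\end{proof}

Errors may produce the pair $11$, but this does not interfere with decoding, which is by rational approximation as in \cite{RS94}.

\begin{theo}\label{th3}
Any $t$ or fewer errors in a word of $C(j,g)$ can be corrected by solving $t$ linear equations over $\FF_q$ in at most $t$ unknowns, and then finding the roots of two polynomials of degree at most $t$.
\end{theo}

\begin{proof}
Suppose $\phi(a)$ is sent and the received word has pairs $u_xv_x$. Put $b_x=v_x-u_x\in\ZZ$. Without errors we would have $b=a$, and each error changes one entry of $b$ by $\pm1$. So $e=b-a$ has $\|e\|\le t$.

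From $\sigma(b)$ and $\sigma(a)=(j,g)$ we obtain $\sigma(e)$. Its first component determines the integer $\delta=\sum_xe_x$, since $|\delta|\le t$. Call the second component $s$, and look for polynomials $U,V$ with constant term $1$ such that
$$
U\equiv sV \pmod{T^{t+1}},\qquad
\deg U\le\frac{t+\delta}2,\qquad \deg V\le\frac{t-\delta}2 .
$$
This is a linear system of the stated size. Since $\|e^\pm\|=(\|e\|\pm\delta)/2$, one solution is $U=F(e^+)$, $V=F(e^-)$. For any solution, $UF(e^-)$ and $VF(e^+)$ are congruent modulo $T^{t+1}$ and have degree at most $t$, so $U/V=F(e)$. For $x\ne0$ the entry $e_x$ is therefore the order of $U/V$ at $-1/x$. If $0\in X$, then $e_0$ is found from $\delta$. Finally $a=b-e$.
\end{proof}

\begin{rem}
For $t\ge4$ and $x\ne0$ we have $(1+xT)^4\ne1$ in $G$, in every characteristic. So even the second component of $\sigma$ is not defined modulo $4$. This is why the fourth Gray symbol $11$, which would be adjacent to both $1$ and $-1$, has been left out.
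\end{rem}

\section{Constant-weight and runlength-limited codes}

The case $\lambda=0$ of the next theorem is \eqref{eq2}.

\begin{theo}\label{th4}
\textup{(a)} For all $n\ge2$, $t\ge1$ and $w\ge0$, and every prime power $q\ge\lfloor n/2\rfloor$,
\begin{equation}\label{eq4}
A(n,2t+2,w)\ge\frac{2^w}{(t+1)\,q^t}\binom{\lfloor n/2\rfloor}{w}.
\end{equation}

\textup{(b)} If $t$ is fixed, $n\to\infty$ and $w^2/n\to\lambda<\infty$, then
$$
A(n,2t+2,w)\ge\Bigl(\frac{2^t}{t+1}\,e^{-\lambda/2}-o(1)\Bigr)\frac{1}{n^t}\binom nw .
$$

\textup{(c)} If $n$ is twice a prime power and $w<n/2$, then for every $t\ge1$,
$$
\rho_t(n,w)\ge\frac{2^t}{t+1}\exp\Bigl(-\frac{w^2}{2n-4w}\Bigr).
$$
\end{theo}

\begin{proof}
Take $m=\lfloor n/2\rfloor$ and choose the largest of the codes in Theorem~\ref{th2}(b), appending a zero to each word if $n$ is odd. This proves (a).

For $w\le m$ we may rewrite \eqref{eq4} as
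$$
\rho_t(n,w)\ge\frac{(n/q)^t}{t+1}\,P,\qquad
P=\frac{2^w\binom mw}{\binom nw}=\prod_{i=0}^{w-1}\frac{2m-2i}{n-i}.
$$
For (b), let $q$ be the least prime with $q\ge m$. By the prime number theorem $n/q\to2$. Since $w=O(\sqrt n)$, the $i$th factor of $P$ has logarithm $-i/n+O(1/n)$, uniformly in $i<w$. Hence $\log P=-w^2/(2n)+O(w/n)\to-\lambda/2$.

For (c), take $q=m=n/2$. The $i$th factor of $P$ is then
$$
\Bigl(1+\frac{i}{n-2i}\Bigr)^{-1}\ge\exp\Bigl(-\frac{i}{n-2w}\Bigr),
$$
and $\sum_{i<w}i\le w^2/2$.
\end{proof}

The first few values of the factor gained in \eqref{eq2} are as follows.
$$
\begin{array}{c|ccccccc}
\text{distance }2t+2 & 6 & 8 & 10 & 12 & 14 & 16 & 18\\ \hline
2^t/(t+1) & 4/3 & 2 & 16/5 & 16/3 & 64/7 & 16 & 256/9
\end{array}
$$
The gain appears at moderate lengths. With $q=1024$, part (c) shows that $A(2048,18,32)$ is more than $21$ times the Graham--Sloane bound $\binom{2048}{32}/2048^8$. Part (c) also allows $t$ to grow: if $t\to\infty$, $w=o(n)$ and $w^2\le tn$, then $\rho_t(n,w)\ge(2/\sqrt e-o(1))^t$ at those lengths.

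Theorem~\ref{th4} does not say which syndrome to use. When $X=\FF_q$ the choice is asymptotically immaterial.

\begin{theo}\label{th5}
Let $X=\FF_q$, $1\le w\le q$ and $M=2^w\binom qw$. For every $g\in G$ and every $j\equiv w\pmod2$,
$$
|C_w(j,g)|=\frac{(1+\varepsilon)M}{(t+1)q^t},\qquad
|\varepsilon|\le t\cos^w\!\Bigl(\frac{\pi}{t+1}\Bigr)
+q^t\,e^{(t-1)\sqrt w}\Bigl(\frac{ew}{q}\Bigr)^{w/2}.
$$
In particular, if $t$ is fixed, $n=2q$, $w\to\infty$ and $w=o(\sqrt n)$, then each of these codes has
$$
\Bigl(\frac{2^t}{t+1}+o(1)\Bigr)\frac1{n^t}\binom nw
$$
words.
\end{theo}

\begin{proof}
We use Weil's bound in the following form \cite{We48} (see also \cite{Ha65,Rh72}): every nontrivial character $\chi$ of $G$ satisfies
\begin{equation}\label{eq5}
\Bigl|\sum_{x\in\FF_q}\chi(1+xT)\Bigr|\le(t-1)\sqrt q .
\end{equation}
For a complex number $\zeta$ with $\zeta^{2t+2}=1$ and a character $\chi$ of $G$, put
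$$
c_x=2\operatorname{Re}\bigl(\zeta\,\chi(1+xT)\bigr),
$$
and let $E(\zeta,\chi)$ be the coefficient of $z^w$ in $\prod_x(1+c_xz)$. This coefficient is the sum of $\zeta^{\sum_x a_x}\chi(F(a))$ over the ternary vectors with $\|a\|=w$. By the orthogonality of characters,
\begin{equation}\label{eq6}
(2t+2)\,q^t\,|C_w(j,g)|=\sum_{\zeta,\chi}\zeta^{-j}\,\overline{\chi(g)}\,E(\zeta,\chi).
\end{equation}

If $\chi$ is trivial, then $E(\zeta,\chi)=(\operatorname{Re}\zeta)^wM$. The terms with $\zeta=\pm1$ contribute $2M$, because $j\equiv w\pmod2$. Each of the other $2t$ values of $\zeta$ contributes at most $M\cos^w(\pi/(t+1))$ in absolute value.

Now let $\chi$ be nontrivial. On the circle $|z|=r$ we have
$$
|1+c_xz|^2=1+2c_x\operatorname{Re}z+c_x^2r^2\le\exp(2c_x\operatorname{Re}z+4r^2).
$$
By \eqref{eq5}, $|\sum_xc_x|\le2(t-1)\sqrt q$, and so
$$
\Bigl|\prod_x(1+c_xz)\Bigr|\le\exp\bigl(2(t-1)r\sqrt q+2qr^2\bigr).
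$$
Cauchy's estimate with $r=\sqrt{w/(4q)}$, followed by $M\ge(2q/w)^w$, gives
$$
|E(\zeta,\chi)|\le e^{(t-1)\sqrt w}\Bigl(\frac{4eq}{w}\Bigr)^{w/2}
\le M\,e^{(t-1)\sqrt w}\Bigl(\frac{ew}{q}\Bigr)^{w/2}.
$$
The bound holds for every $\zeta$ on the unit circle. For fixed $\chi$, the sum over $\zeta$ in \eqref{eq6} has $2t+2$ terms, so on dividing \eqref{eq6} by $2M$ we obtain
$$
|\varepsilon|\le t\cos^w\!\Bigl(\frac{\pi}{t+1}\Bigr)
+(t+1)(q^t-1)\max_{\chi\ne1,\,\zeta}\frac{|E(\zeta,\chi)|}{M}.
$$

It remains to absorb the factor $t+1$. For $w\le t$ the asserted bound holds for a trivial reason. Two words of weight $w$ are then at distance less than $2t+2$, so $|C_w(j,g)|\le1$ and $|\varepsilon|\le\max\{1,(t+1)q^t/M\}$. The second term of the asserted bound is at least $q^{t-w/2}\ge1$. It is also at least $(t+1)q^t/M$, since $e^{t-1/2}\ge(t+1)/2$ and $1/M\le\frac12(w/q)^{w/2}$.

For $w\ge t+1$ we use a sharper estimate for $M$. Since $(q-i)/(w-i)\ge\sqrt{q/w}\,\sqrt{(q-i)/(w-i)}$ for $0\le i<w$, we have $\binom qw\ge(q/w)^{w/2}\binom qw^{1/2}$. If $q\le ew$, the second term of the asserted bound is at least $q^te^{(t-1)\sqrt w}\ge tq^t$, while $|\varepsilon|\le(t+1)q^t-1$ and in fact $|\varepsilon|\le tq^t$, because changing the sign of one entry shows that $|C_w(j,g)|\le M/2$. If $q>ew$, the last two factors of $\binom qw=\prod_{i<w}(q-i)/(w-i)$, together with the others, give
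$$
\frac{\binom qw}{(q/w)^w}=\prod_{i=1}^{w-1}\frac{1-i/q}{1-i/w}
\ge\prod_{i=1}^{w-1}\frac{w-i/e}{w-i}.
$$
The right side is at least $w\ge t+1$ when $w\ge3$: every factor exceeds $1$, the last is at least $0.63w$, and the last two together are at least $(0.63w+0.36)(0.63w+0.73)/2$, which is at least $w$ for $w\ge4$, while for $w=3$ we have $q\ge9$ and the left side is at least $28/9$. Using this in place of $M\ge(2q/w)^w$ improves the estimate for $|E(\zeta,\chi)|/M$ by the required factor. In the one remaining case $t=1$, $w=2$, we have $\sum_xc_x=0$ by \eqref{eq5}, so $|E(\zeta,\chi)|=\frac12\sum_xc_x^2\le2q$ and $2|E(\zeta,\chi)|/M\le2/(q-1)\le2e/q$, as required. This proves the bound on $\varepsilon$.

Finally let $t$ be fixed, $w\to\infty$ and $w=o(\sqrt n)$. The first term of the bound tends to $0$. Eventually $w\le\sqrt q$, so the second term is at most $q^t(e^tq^{-1/4})^w$, which also tends to $0$. As in the proof of Theorem~\ref{th4}, $M/\binom nw\to1$, and the last assertion follows.
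\end{proof}

For even $w$ we may thus take $(j,g)=(0,1)$. The code is then simply the Gray image of the ternary vectors of weight $w$ in $\Lambda$.

Sparsity was needed only to make most words admissible. Words with no two consecutive ones are always admissible, whatever their weight. They include the words of every $(d,k)$ runlength constraint with $d\ge1$.

\begin{theo}\label{th6}
Fix $t$, and let $S$ be any set of binary words of length $n$ with no two consecutive ones. Then $S$ contains a code of minimal distance at least $2t+2$ with at least
$$
\Bigl(\frac{2^t}{t+1}-o(1)\Bigr)\frac{|S|}{2n^t}
$$
words, where $o(1)\to0$ as $n\to\infty$, uniformly in $S$.
\end{theo}

\begin{proof}
Let $m=\lceil n/2\rceil$, append a zero to each word if $n$ is odd, and let $q$ be the least prime with $q\ge m$. All the words are now admissible. By Theorem~\ref{th2}(a), some $C(j,g)$ contains at least $|S|/((2t+2)q^t)$ of them, and $q=(1+o(1))n/2$.
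\end{proof}

For comparison, intersecting $S$ with the best coset of an extended BCH code guarantees $|S|/(2n^t)$ words when $n$ is a power of $2$.

\end{document}
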